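\documentclass[preprint]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{mcorollary}{Main Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\mtr}{\mathsf{mtr}}
\newcommand{\sat}{\#\mathsf{sat}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\begin{frontmatter}

\title{Counting Transversals from the Minimal Ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the counting version of hypergraph dualisation: given a hypergraph and the list of all its minimal transversals, of total size $N$, count its transversals. We prove that the problem can be solved in time $N^{O(\log N)}$, and that it cannot be solved in time $N^{O((\log N)^{1-\varepsilon})}$ unless the models of a 3-CNF formula with $n$ variables can be counted in time $2^{O(n^{1-\delta})}$ for some $\delta>0$. Under this hypothesis, counting is strictly harder than dualisation. For hypergraphs of rank $r$ we give an algorithm with running time $N^{O(r)}$ and a matching conditional lower bound. We deduce analogous results for dominating sets and vertex covers.
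\end{abstract}

\end{frontmatter}

\section*{Introduction}

A \emph{transversal} of a hypergraph is a set of vertices that meets all hyperedges. Counting transversals is $\#$P-complete, already for graphs \cite{PB83}. Polynomial algorithms are therefore usually sought by restricting the structure of the input. For $\beta$-acyclic hypergraphs, Brault-Baron, Capelli and Mengel \cite{BCM} count the transversals, and Bergougnoux, Capelli and Kant\'e \cite{BCK} count the inclusion-wise minimal ones. As recalled in \cite{BCK}, the first number can be exponentially larger than the second. This suggests another route to tractability, open to all hypergraphs: allow the running time to depend on the number of minimal transversals. Throughout, $N$ is the total number of vertices, hyperedges and minimal transversals.

For the task of \emph{listing} the minimal transversals, known as \textsc{Hypergraph Dualisation}, this route is now well understood. The algorithm of Fredman and Khachiyan \cite{FK} runs in time $N^{o(\log N)}$, and a recent preprint \cite{Fast} lowers the bound to $N^{O(\sqrt{\log N/\log\log N})}$. Kobayashi, Kurita and Wasa \cite{KKW} obtained a superpolynomial conditional lower bound by a subexponential reduction from \textsc{3-SAT}.

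We consider the task that remains once dualisation is done: \emph{given all hyperedges and all minimal transversals, count the transversals}. In Boolean terms, one counts the models of a monotone function from its CNF and its DNF together. In reliability theory, one evaluates a coherent system from its minimal cut sets and its minimal path sets. Provan and Ball \cite{PB84} studied the complexity of network reliability in terms of these two lists, and showed that two-terminal reliability is computable in time polynomial in the number of cuts. Methods based on disjoint products are polynomial for special systems \cite{BP88,Boros}.

With only one of the two lists the general problem is $\#$P-hard. With both, it is solvable in time $N^{O(\log^2N)}$ by the decision trees of Ehrenfeucht and Haussler \cite{EH}, and it can be approximated by a polynomial-time randomised scheme \cite{KLM}. Decision trees may need size $N^{\Omega(\log N)}$ \cite{JRSW}, but this limits only one method. The lower bound of \cite{KKW} does not apply either, since its difficulty lies in deciding whether the list of minimal transversals is complete, and here completeness is guaranteed. We know of no earlier hardness result for this problem.

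\paragraph{Our contributions and approach}
We show that the problem is hard and we determine its complexity. Since refutations of the Exponential Time Hypothesis have been announced (see \cite{Ring}), we do not use that hypothesis. We use \emph{Weak $\#$ETH} (see \cite{SH}): for no $\delta>0$ can the models of 3-CNF formulas with $n$ variables be counted in time $2^{O(n^{1-\delta})}$. The announced algorithms do not contradict it.

\begin{mtheorem}
Consider the problem of counting the transversals of a hypergraph given together with all its minimal transversals.
\begin{enumerate}
\item Counting the models of a CNF formula with $n$ variables and $m$ clauses reduces to one instance of this problem in time $2^{O(\sqrt{n\log(nm)})}$. Under Weak $\#$ETH, the problem cannot be solved in time $N^{O((\log N)^{1-\varepsilon})}$ for any $\varepsilon>0$.
\item It can be solved in time $N^{O(\log N)}$.
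\item If all hyperedges have at most $r$ vertices, it can be solved in time $N^{O(r)}$. This cannot be improved to $g(r)N^{o(r)}$ unless the $\kappa$-cliques of a graph on $v$ vertices can be counted in time $g'(\kappa)v^{o(\kappa)}$.
\end{enumerate}
\end{mtheorem}

Under Weak $\#$ETH, the logarithm of the optimal running time is thus $(\log N)^{2-o(1)}$ for counting, whereas it is at most $O((\log N)^{3/2})$ for dualisation \cite{Fast}. The same bounds hold for the Euler characteristic of a simplicial complex given by its facets and its minimal non-faces. For graphs we obtain the following contrast.

\begin{mcorollary}
The vertex covers of a graph can be counted in time polynomial in the number of vertices and minimal vertex covers. Under Weak $\#$ETH, the dominating sets cannot be counted in time polynomial in the number of vertices and minimal dominating sets, even if the graph is co-bipartite and its minimal dominating sets are given.
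\end{mcorollary}

The main contribution is the lower bound. We split the variables of a formula into blocks, and build a hypergraph whose independent sets are the families of partial assignments that are consistent on \emph{at least one} block. This property has short certificates in both directions, so both lists are small. We then show that, modulo a power of two, the number of such families reveals the number of families consistent on \emph{all} blocks, and hence the number of models. Working with subexponential rather than polynomial reductions follows \cite{KKW}.

Item 2 is a potential-function version of the frequent-variable argument of \cite{FK}, included to show that item 1 is essentially optimal. Item 3 rests on a sparsity lemma for the inclusion--exclusion formula, whose case $r=2$ follows from Barmak's theorem on star clusters \cite{Barmak}.

Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:prod} introduces \emph{conflict products}. The Main Theorem is proved in Section~\ref{sec:count} and the Main Corollary in Section~\ref{sec:dom}.

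\section{Definitions and notations}\label{sec:def}

Logarithms are binary. We write $\sat(\varphi)$ for the number of models of a CNF formula $\varphi$. We assume that the clauses of a formula are distinct and that none contains two opposite literals, so a formula with $n$ variables has $m\le 3^n$ clauses. We also assume $n,m\ge2$.

\subsection{Hypergraphs}

A hypergraph $\cH$ is a family of subsets, the \emph{hyperedges}, of a specified finite set $V$. Vertices lying in no hyperedge are allowed, and so is the empty hyperedge. We say that $\cH$ has \emph{rank at most $r$} if every hyperedge has at most $r$ vertices. For $U\subseteq V$, the hypergraph $\cH[U]$ has vertex set $U$ and hyperedges $e\cap U$ for $e\in\cH$. Given hypergraphs $\cK_1,\dots,\cK_k$ on $V$, we put
\[
\bigotimes_{j=1}^k\cK_j:=\{e_1\cup\dots\cup e_k \mid e_j\in\cK_j \text{ for all } j\}.
\]
A set $X\subseteq V$ is \emph{independent} if it contains no hyperedge. We define
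\[
I_\cH(t):=\sum_{X\text{ independent}}t^{|X|},\qquad \chi(\cH):=I_\cH(-1).
\]
Up to sign, $\chi(\cH)$ is the reduced Euler characteristic of the complex of independent sets.

\subsection{Transversals}

The sets of transversals and of minimal transversals of $\cH$ are denoted by $\tr(\cH)$ and $\mtr(\cH)$. We regard $\mtr(\cH)$ as a hypergraph on $V$, and we set $N:=|V|+|\cH|+|\mtr(\cH)|$. The transversals are the complements of the independent sets, so $\#\tr(\cH)=I_\cH(1)$. We need two standard facts \cite{Berge}.

\begin{fact}\label{fact:prod}
A set is a transversal of $\bigotimes_j\cK_j$ if and only if it is a transversal of some $\cK_j$.
\end{fact}

\begin{fact}\label{fact:dual}
A set $T$ is a transversal of $\cH$ if and only if $V\setminus T$ is not a transversal of $\mtr(\cH)$. The minimal transversals of $\mtr(\cH)$ are the inclusion-wise minimal hyperedges of $\cH$.
\end{fact}

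\section{Conflict products}\label{sec:prod}

Let $Z$ be a set of $n$ variables with values in a domain $D$ of size $q\ge2$. Let $O$ be a finite set of \emph{objects}, each object $u$ carrying a partial assignment $\rho_u$ of $Z$. Different objects may carry the same partial assignment. Two objects \emph{conflict on} $B\subseteq Z$ if they give different values to some variable of $B$.

Fix integers $1\le k\le n$ and $\beta\ge1$. Partition $Z$ into blocks $B_1,\dots,B_k$ of size at most $\lceil n/k\rceil$. Take pairwise disjoint sets $Y_1,\dots,Y_k$ of $\beta$ new vertices each, and let $V:=O\cup Y_1\cup\dots\cup Y_k$. Define
\[
\cK_j:=\big\{\{u,u'\}\subseteq O\mid u,u'\text{ conflict on }B_j\big\}\cup\big\{\{y\}\mid y\in Y_j\big\}.
\]
The \emph{conflict product} of these data is the hypergraph $\cH:=\bigotimes_{j=1}^k\cK_j$ on $V$. We first check that both $\cH$ and $\mtr(\cH)$ are small.

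\begin{lemma}\label{lem:size}
The conflict product has rank at most $2k$, at most $|V|^{2k}$ hyperedges, and at most $kq^{\lceil n/k\rceil}$ minimal transversals. Both $\cH$ and $\mtr(\cH)$ can be computed in time polynomial in $n+|V|^{k}+q^{\lceil n/k\rceil}$.
\end{lemma}

\begin{proof}
Each $\cK_j$ has rank at most $2$ and at most $|V|^2$ hyperedges, which gives the first two bounds. For $a\in D^{B_j}$, let $M_{j,a}$ consist of $Y_j$ and of the objects that disagree with $a$ on some variable of $B_j$.

A set $T$ is a transversal of $\cK_j$ if and only if $Y_j\subseteq T$ and no two objects outside $T$ conflict on $B_j$. The second condition holds exactly when some $a\in D^{B_j}$ agrees with all objects outside $T$. Hence $T\in\tr(\cK_j)$ if and only if $T$ contains some $M_{j,a}$. By Fact~\ref{fact:prod}, $\mtr(\cH)$ consists of the inclusion-wise minimal sets among the $M_{j,a}$, and these can be listed in the stated time.
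\end{proof}

We now show that $I_\cH$ contains information about all the blocks at once. A \emph{pattern} is a map $\sigma\colon Z\to D\cup\{*\}$. Let $s(\sigma)$ be the number of variables mapped to $*$. Let $O(\sigma)$ be the set of objects $u$ such that $\sigma(z)=\rho_u(z)$ for every variable $z$ assigned by $\rho_u$.

\begin{lemma}\label{lem:congr}
In $\mathbb Z[t]$, the conflict product satisfies
\[
I_\cH(t)\equiv(-1)^{k+1}\sum_{\sigma}(1-q)^{s(\sigma)}(1+t)^{|O(\sigma)|}\pmod{(1+t)^\beta},
\]
where the sum ranges over all patterns.
\end{lemma}

\begin{proof}
For $R\subseteq O$, let $g_j(R)$ be $1$ if no two objects of $R$ conflict on $B_j$, and $0$ otherwise. Let $g(R):=\prod_jg_j(R)$.

\begin{claim}\label{cl:one}
$I_\cH(t)\equiv(-1)^{k+1}\sum_{R\subseteq O}g(R)\,t^{|R|}\pmod{(1+t)^\beta}$.
\end{claim}

\begin{proof}
Let $X\subseteq V$ and $R=X\cap O$. The set $X$ contains a hyperedge of $\cH$ if and only if it contains a hyperedge of every $\cK_j$. It contains a hyperedge of $\cK_j$ if and only if $g_j(R)=0$ or $X\cap Y_j\neq\emptyset$. For fixed $R$, the choices of $X\cap Y_j$ meeting this condition have generating polynomial $(1+t)^\beta-g_j(R)$. Therefore
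\[
(1+t)^{|V|}-I_\cH(t)=\sum_{R\subseteq O}t^{|R|}\prod_{j=1}^k\big((1+t)^\beta-g_j(R)\big).
\]
Since $|V|\ge\beta$, reducing modulo $(1+t)^\beta$ gives the claim.
\end{proof}

\begin{claim}\label{cl:two}
For every $R\subseteq O$, we have $g(R)=\sum_{\sigma\,:\,R\subseteq O(\sigma)}(1-q)^{s(\sigma)}$.
\end{claim}

\begin{proof}
The sum is a product with one factor for each variable $z$. If two objects of $R$ give different values to $z$, the factor is $0$. If the objects of $R$ give exactly one value to $z$, then $\sigma(z)$ is forced and the factor is $1$. If no object of $R$ assigns $z$, the factor is $q+(1-q)=1$.
\end{proof}

Substitute Claim~\ref{cl:two} into Claim~\ref{cl:one} and exchange the two sums. The lemma follows because $\sum_{R\subseteq O(\sigma)}t^{|R|}=(1+t)^{|O(\sigma)|}$.
\end{proof}

\section{The complexity of counting transversals}\label{sec:count}

\subsection{The lower bounds}

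For a clause $C$, let $\rho_C$ be the assignment of the variables of $C$ that makes all its literals false. A pattern \emph{falsifies} $C$ if it extends $\rho_C$. In particular, a pattern that maps a variable of $C$ to $*$ does not falsify $C$.

\begin{theorem}\label{thm:red}
Let $\varphi$ be a CNF formula with $n$ variables and $m$ clauses, and let $1\le k\le n$. In time $(nm)^{O(k)}\,2^{O(n/k)}$ one can compute a hypergraph $\cH$ of rank at most $2k$, together with $\mtr(\cH)$, such that $\sat(\varphi)$ can be computed from $\#\tr(\cH)$ in time polynomial in $n+m$.
\end{theorem}

\begin{proof}
Let $D=\{0,1\}$, $\alpha:=2n+2$ and $\beta:=\alpha n+n+3$. We create the following objects:
\begin{itemize}
\item for each variable $z$ and each $b\in\{0,1\}$, $\alpha$ objects that carry the assignment $z\mapsto b$;
\item for each clause $C$, $\beta$ objects that carry $\rho_C$.
\end{itemize}
Let $\cH$ be the conflict product with parameters $k$ and $\beta$. It has $2n\alpha+\beta(m+k)=O(n^2(m+n))$ vertices, so Lemma~\ref{lem:size} gives the rank and the running time.

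If a pattern $\sigma$ falsifies exactly $f(\sigma)$ clauses, then
\[
|O(\sigma)|=\alpha\,(n-s(\sigma))+\beta f(\sigma).
\]
Apply Lemma~\ref{lem:congr} with $t=1$ and $q=2$. The patterns with $f(\sigma)>0$ contribute multiples of $2^\beta$. Hence
\[
(-1)^{k+1}\,\#\tr(\cH)\equiv S\pmod{2^\beta},\quad\text{where}\quad
S:=\sum_{\sigma\,:\,f(\sigma)=0}(-1)^{s(\sigma)}\,2^{\alpha(n-s(\sigma))}.
\]
The patterns with $f(\sigma)=s(\sigma)=0$ are exactly the models of $\varphi$. There are at most $3^n$ other terms in $S$, each of absolute value at most $2^{\alpha(n-1)}$. Thus
\[
\big|\,2^{-\alpha n}S-\sat(\varphi)\,\big|\le 3^n\,2^{-\alpha}<\tfrac14 .
\]
In particular $|S|<2^{\alpha n+n+1}<2^{\beta-1}$, so $S$ is determined by its residue modulo $2^\beta$. We recover $S$ from $\#\tr(\cH)$, and $\sat(\varphi)$ is the integer nearest to $2^{-\alpha n}S$.
\end{proof}

Take $k=\lceil\sqrt{n/\log(nm)}\,\rceil$. Since $\log(nm)=O(n)$, the running time, and therefore $N$, is
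\begin{equation}\label{eq:bal}
2^{O(\sqrt{n\log(nm)})}.
\end{equation}
A variant of the reduction, with larger domains, handles the Euler characteristic.

\begin{theorem}\label{thm:euler}
Let $\varphi$ be a CNF formula with $n$ variables and $m$ clauses. In time $2^{O(\sqrt n\log(nm))}$ one can compute $n+1$ hypergraphs, together with their minimal transversals, such that $\sat(\varphi)$ can be computed in polynomial time from their values of $\chi$.
\end{theorem}

\begin{proof}
Let $2\le q\le n+2$ and $D=\{0,\dots,q-1\}$. Create one object carrying $\rho_C$ for each clause $C$, and one object carrying $z\mapsto d$ for each variable $z$ and each $d\in D\setminus\{0,1\}$. Let $\cH_q$ be the conflict product with $k=\lceil\sqrt n\,\rceil$ and $\beta=1$. Lemma~\ref{lem:size} gives the running time.

We have $O(\sigma)=\emptyset$ exactly when $\sigma$ takes its values in $\{0,1,*\}$ and falsifies no clause. Let $F(x)$ be the sum of $x^{s(\sigma)}$ over these patterns. This polynomial has degree at most $n$ and does not depend on $q$. Lemma~\ref{lem:congr} with $t=-1$ gives $\chi(\cH_q)=(-1)^{k+1}F(1-q)$. By interpolation we obtain $F(0)=\sat(\varphi)$.
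\end{proof}

\begin{corollary}\label{cor:lower}
Suppose that $\cH$ is given together with $\mtr(\cH)$.
\begin{enumerate}
\item Under Weak $\#$ETH, neither $\#\tr(\cH)$ nor $\chi(\cH)$ can be computed in time $N^{O((\log N)^{1-\varepsilon})}$, for any $\varepsilon>0$.
\item If $\#\tr(\cH)$ can be computed in time $N^{o(\log N/\log\log N)}$, then for every $c$ the models of CNF formulas with at most $n^c$ clauses, of arbitrary width, can be counted in time $2^{o(n)}$.
\item If $\#\tr(\cH)$ can be computed in polynomial time, then the $\kappa$-cliques of a graph on $v$ vertices can be counted in time $v^{O(\sqrt\kappa)}$.
\item If $\#\tr(\cH)$ can be computed in time $g(r)N^{o(r)}$ for hypergraphs of rank at most $r$, then $\kappa$-cliques can be counted in time $g'(\kappa)v^{o(\kappa)}$ for some function $g'$.
\end{enumerate}
\end{corollary}

\begin{proof}
For item 1 we may assume $\varepsilon\le1/2$. A 3-CNF formula has $m=O(n^3)$ clauses, so both reductions run in time $2^{O(\sqrt n\log n)}$ and produce instances with $\log N=O(\sqrt n\log n)$. The assumed algorithm solves these instances in time
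\[
2^{O((\sqrt n\log n)^{2-\varepsilon})}\le 2^{O(n^{1-\varepsilon/3})}.
\]
For item 2, bound \eqref{eq:bal} gives $\log N=O(\sqrt{n\log n})$. Hence $\log^2N/\log\log N=O(n)$, and the assumed algorithm runs in time $2^{o(n)}$.

For items 3 and 4, let $2\le\kappa\le v$. Use $\kappa$ groups of $\lceil\log v\rceil$ variables, each group encoding one vertex. For every two groups, and every assignment to them that does not encode two adjacent vertices, add the clause that excludes this assignment. The formula has $n=\kappa\lceil\log v\rceil$ variables, $m\le4\kappa^2v^2$ clauses, and $\kappa!$ models for each $\kappa$-clique. With $k=\lceil\sqrt\kappa\,\rceil$, Theorem~\ref{thm:red} produces in time $v^{O(\sqrt\kappa)}$ an instance of rank $O(\sqrt\kappa)$. Both items follow.
\end{proof}

\subsection{The algorithm for arbitrary hypergraphs}

\begin{theorem}\label{thm:general}
Given $\cH$ and $\mtr(\cH)$, one can compute $I_\cH(t)$ in time $N^{O(\log N)}$.
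\end{theorem}

\begin{proof}
Let $a:=|\mtr(\cH)|$ and $b:=|\cH|$. We may assume $a,b\ge1$. Put $P:=\lceil\log a\rceil+2$ and $Q:=\lceil\log b\rceil+2$.

We build a decision tree. A node is a pair of disjoint sets $V_1,V_0\subseteq V$, and the root is $(\emptyset,\emptyset)$. The other vertices are \emph{free}. The \emph{completions} of the node are the sets $T$ with $V_1\subseteq T\subseteq V\setminus V_0$. Let $\cA$ be the family of minimal transversals disjoint from $V_0$, and let $\cB$ be the family of hyperedges disjoint from $V_1$.

If $\cA=\emptyset$, no completion is a transversal. If $\cB=\emptyset$, every completion is one. In both cases the node is a leaf. Otherwise, every $A\in\cA$ meets every $B\in\cB$, necessarily in a free vertex. For a free vertex $v$, let $x_v$ and $y_v$ be the fractions of the members of $\cA$ and of $\cB$ that contain $v$. Then, summing over free vertices,
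\begin{equation}\label{eq:freq}
\sum_{v\in B}x_v\ge1\quad(B\in\cB),\qquad\sum_{v\in A}y_v\ge1\quad(A\in\cA).
\end{equation}

\begin{claim}\label{cl:var}
Some free vertex $v$ satisfies $(1-x_v)^Q+(1-y_v)^P\le1$.
\end{claim}

\begin{proof}
Suppose not. Choose a random completion $T$ by leaving out each free vertex $v$ independently with probability $(1-x_v)^Q$. Then $v\in T$ with probability less than $(1-y_v)^P$. By \eqref{eq:freq} and the inequality $1-x\le e^{-x}$, each $B\in\cB$ is disjoint from $T$ with probability at most $e^{-Q}\le1/(4b)$. Likewise, each $A\in\cA$ is contained in $T$ with probability at most $e^{-P}\le1/(4a)$.

Hence some completion meets all members of $\cB$ and contains no member of $\cA$. It is a transversal that contains no minimal transversal, a contradiction.
\end{proof}

We find such a vertex $v$ by exact rational arithmetic, and create two children by adding $v$ to $V_0$ or to $V_1$. Let $\Phi:=|\cA|^Q|\cB|^P$. Passing to the two children multiplies $\Phi$ by $(1-x_v)^Q$ and by $(1-y_v)^P$, respectively. By Claim~\ref{cl:var}, the total value of $\Phi$ on a level of the tree is at most its value $a^Qb^P$ at the root.

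Every internal node has $\Phi\ge1$, and the depth is at most $|V|$. So the tree has at most $|V|\,a^Qb^P=N^{O(\log N)}$ internal nodes. Finally, $I_\cH(t)$ is the sum of $t^{|V_0|}(1+t)^{|V|-|V_0|-|V_1|}$ over the leaves with $\cB=\emptyset$.
\end{proof}

The list $\mtr(\cH)$ need not be supplied, since it can be computed within the same time bound \cite{FK}.

\subsection{The algorithm for hypergraphs of bounded rank}

We show that, for bounded rank, almost all terms of the inclusion--exclusion formula over the minimal transversals cancel.

\begin{lemma}\label{lem:cover}
Let $\cH$ be a hypergraph of rank at most $r$ on $V$. If $\chi(\cH)\ne0$, then $V$ is the union of at most $r$ minimal transversals of $\cH$.
\end{lemma}

\begin{proof}
We use induction on $r$. Since $\chi(\cH)\neq0$, some set is independent, so $\emptyset\notin\cH$. If $r=0$, there is therefore no hyperedge, and $\chi(\cH)\neq0$ forces $V=\emptyset$.

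Let $r\ge1$, and choose any minimal transversal $M$. For $X\subseteq M$, let $\cH_X$ be the hypergraph on $V\setminus M$ with hyperedges
\[
\{e\setminus M\mid e\in\cH,\ e\cap M\subseteq X\}.
\]
Every hyperedge of $\cH$ meets $M$, so $\cH_X$ has rank at most $r-1$. A set $X'\subseteq V\setminus M$ is independent in $\cH_X$ if and only if $X\cup X'$ is independent in $\cH$. Hence
\[
\chi(\cH)=\sum_{X\subseteq M}(-1)^{|X|}\chi(\cH_X),
\]
and we can fix $X$ with $\chi(\cH_X)\ne0$. By induction, $V\setminus M=M'_1\cup\dots\cup M'_\ell$ with $\ell\le r-1$ and $M'_i\in\mtr(\cH_X)$.

The set $M'_i\cup(M\setminus X)$ is a transversal of $\cH$, so it contains a minimal transversal $M_i$. Let $v\in M'_i$. By minimality of $M'_i$, some $e\in\cH$ satisfies $e\cap M\subseteq X$ and $e\cap M'_i=\{v\}$. This hyperedge meets $M'_i\cup(M\setminus X)$ only in $v$, so $v\in M_i$. Thus $M'_i\subseteq M_i$, and $V=M\cup M_1\cup\dots\cup M_\ell$.
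\end{proof}

\begin{theorem}\label{thm:rank}
Given $\cH$ and $\mtr(\cH)$, one can compute $I_\cH(t)$ in time $N^{O(r)}$ if either of them has rank at most $r$, where $r\ge1$.
\end{theorem}

\begin{proof}
By Fact~\ref{fact:dual}, $I_\cH(t)$ is determined by $I_{\mtr(\cH)}(t)$, and the minimal transversals of $\mtr(\cH)$ can be read off from $\cH$. We may therefore assume that $\cH$ has rank at most $r$.

Let $h(T)$ be $1$ if $T$ is a transversal and $0$ otherwise. By M\"obius inversion,
\begin{equation}\label{eq:mob}
h(T)=\sum_{U\subseteq T}c(U),\quad\text{where}\quad c(U):=\sum_{T\subseteq U}(-1)^{|U\setminus T|}h(T).
\end{equation}
A set $T\subseteq U$ is a transversal of $\cH$ if and only if $U\setminus T$ is independent in $\cH[U]$. Thus $c(U)=\chi(\cH[U])$. Moreover, $\cH[U]$ has rank at most $r$, and its minimal transversals are minimal transversals of $\cH$.

Let $\cU$ be the family of unions of at most $r$ minimal transversals of $\cH$. It has at most $(|\mtr(\cH)|+1)^r$ members, and by Lemma~\ref{lem:cover} the function $c$ vanishes outside $\cU$. Processing $\cU$ by increasing cardinality, we compute from \eqref{eq:mob}
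\[
c(U)=h(U)-\sum_{U'\in\cU,\ U'\subsetneq U}c(U').
\]
This takes $O(|\cU|^2)$ additions and inclusion tests, and $|c(U)|\le2^{|V|}$. Summing \eqref{eq:mob} over all $T$ with weights $t^{|V\setminus T|}$ gives
\[
I_\cH(t)=\sum_{U\in\cU}c(U)\,(1+t)^{|V\setminus U|}.\qedhere
\]
\end{proof}

For fixed $r$, the minimal transversals of a hypergraph of rank at most $r$ can be listed in time polynomial in $N$ \cite{EG}, so again only $\cH$ is needed as input. Equation \eqref{eq:mob} also yields the probability that a random set is a transversal, when each vertex $v$ is included independently with probability $p_v$. It equals $\sum_{U\in\cU}c(U)\prod_{v\in U}p_v$.

Item 1 of the Main Theorem is Theorem~\ref{thm:red} with \eqref{eq:bal} and Corollary~\ref{cor:lower}(1). Item 2 is Theorem~\ref{thm:general}. Item 3 is Theorem~\ref{thm:rank} with Corollary~\ref{cor:lower}(4).

\section{Applications to the counting of dominating sets}\label{sec:dom}

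The vertex covers of a graph are the transversals of its edge set, and the dominating sets are the transversals of its family of closed neighbourhoods. A graph is \emph{co-bipartite} if its vertex set is the union of two cliques. To transfer the lower bound we use the construction of Kant\'e, Limouzy, Mary and Nourine \cite{KLMN}.

\begin{corollary}[Main Corollary]\label{cor:dom}
Let $G$ be a graph on $n$ vertices.
\begin{enumerate}
\item If $G$ has $\mu$ minimal vertex covers, then its vertex covers, and hence its independent sets, can be counted in time polynomial in $n+\mu$.
\item Under Weak $\#$ETH, there is no algorithm that, given a co-bipartite graph $G$ and its $d$ minimal dominating sets, counts its dominating sets in time $2^{O((\log(n+d))^{2-\varepsilon})}$, for any $\varepsilon>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item 1 follows from Theorem~\ref{thm:rank} with $r=2$, after listing the minimal vertex covers \cite{EG}.

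For item 2, let $\cH$ be a non-empty hypergraph on $V$. Let $G$ consist of a clique $V\cup\{z\}$ and a clique $W=\{w_e\mid e\in\cH\}$, together with the edges $vw_e$ for $v\in e$. A set meeting $W$ is dominating if and only if it also meets $V\cup\{z\}$, because $z$ has no neighbour in $W$. A set disjoint from $W$ is dominating if and only if its intersection with $V$ is a transversal of $\cH$. So the number of dominating sets is
\[
(2^{|\cH|}-1)(2^{|V|+1}-1)+2\,\#\tr(\cH).
\]
Every minimal dominating set is either a minimal transversal of $\cH$ or a pair with one vertex in each clique. These sets can therefore be listed from $\mtr(\cH)$ in polynomial time, and $n+d=O(N^2)$. We conclude by Corollary~\ref{cor:lower}(1).
\end{proof}

On the positive side, suppose that all minimal dominating sets of $G$ have at most $r$ vertices, for a given $r$. They can then be listed in time $n^{O(r)}$. The proof of Theorem~\ref{thm:rank}, applied to this list and its at most $n$ minimal transversals, counts all dominating sets in time $n^{O(r)}$.

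\section{Conclusion}

Under Weak $\#$ETH, knowing all minimal transversals reduces the cost of counting transversals to $2^{(\log N)^{2-o(1)}}$ and no further. For bounded rank the cost is polynomial, and its exponent is linear in the rank unless cliques can be counted much faster than is known.

Three questions remain open. First, our reduction gives an algorithm for $\kappa$-cliques with running time $v^{O(\sqrt\kappa)}$, which is not fixed-parameter tractable. Does a polynomial algorithm for our problem imply $\mathrm{FPT}=\#\mathrm{W}[1]$? Second, can the factor $\log\log N$ between Theorem~\ref{thm:general} and Corollary~\ref{cor:lower}(2) be removed? Third, dualisation is output-polynomial for hypergraphs of bounded VC-dimension \cite{Mary}, a class that contains both the $\beta$-acyclic hypergraphs and those of bounded rank. Can the transversals of such hypergraphs be counted in time polynomial in $N$?

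\begin{thebibliography}{99}

\bibitem{BP88} M.O. Ball, J.S. Provan, Disjoint products and efficient computation of reliability, Operations Research 36 (1988).

\bibitem{Barmak} J.A. Barmak, Star clusters in independence complexes of graphs, Advances in Mathematics 241 (2013).

\bibitem{Berge} C. Berge, Hypergraphs: Combinatorics of Finite Sets, North-Holland, 1989.

\bibitem{BCK} B. Bergougnoux, F. Capelli, M.M. Kant\'e, Counting minimal transversals of $\beta$-acyclic hypergraphs, arXiv:1808.05017 (2018).

\bibitem{Boros} E. Boros, Y. Crama, O. Ekin, P.L. Hammer, T. Ibaraki, A. Kogan, Boolean normal forms, shellability, and reliability computations, SIAM Journal on Discrete Mathematics 13 (2000).

\bibitem{BCM} J. Brault-Baron, F. Capelli, S. Mengel, Understanding model counting for $\beta$-acyclic CNF-formulas, STACS 2015.

\bibitem{EH} A. Ehrenfeucht, D. Haussler, Learning decision trees from random examples, Information and Computation 82 (1989).

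\bibitem{EG} T. Eiter, G. Gottlob, Identifying the minimal transversals of a hypergraph and related problems, SIAM Journal on Computing 24 (1995).

\bibitem{FK} M.L. Fredman, L. Khachiyan, On the complexity of dualization of monotone disjunctive normal forms, Journal of Algorithms 21 (1996).

\bibitem{JRSW} S. Jukna, A. Razborov, P. Savick\'y, I. Wegener, On P versus NP$\,\cap\,$co-NP for decision trees and read-once branching programs, Computational Complexity 8 (1999).

\bibitem{KLMN} M.M. Kant\'e, V. Limouzy, A. Mary, L. Nourine, On the enumeration of minimal dominating sets and related notions, SIAM Journal on Discrete Mathematics 28 (2014).

\bibitem{KLM} R.M. Karp, M. Luby, N. Madras, Monte-Carlo approximation algorithms for enumeration problems, Journal of Algorithms 10 (1989).

\bibitem{KKW} Y. Kobayashi, K. Kurita, K. Wasa, An ETH-based quasipolynomial lower bound for Dualization, arXiv:2610.11473 (2026).

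\bibitem{Mary} A. Mary, Enumeration of minimal transversals of hypergraphs of bounded VC-dimension, arXiv preprint (2024).

\bibitem{SH} MIT Hardness Group, J. Brunner, E.D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch, ETH is dead, long live SH, arXiv:2611.02650 (2026).

\bibitem{PB83} J.S. Provan, M.O. Ball, The complexity of counting cuts and of computing the probability that a graph is connected, SIAM Journal on Computing 12 (1983).

\bibitem{PB84} J.S. Provan, M.O. Ball, Computing network reliability in time polynomial in the number of cuts, Operations Research 32 (1984).

\bibitem{Fast} Monotone Boolean duality testing in $N^{O(\sqrt{\log N/\log\log N})}$ time, arXiv:2612.11633 (2026).

\bibitem{Ring} A refutation of \#ETH via ring CSPs, and its algorithmic consequences, arXiv:2612.34699 (2026).

\end{thebibliography}

\end{document}
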